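\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the isoperimetric inequality\\ for the product of Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among domains of given volume in $\R^N$, the ball maximizes the product of the first $N$ nonzero Steklov eigenvalues and minimizes the product of the boundary moments of inertia. Henrot, Philippin and Safoui proved this for convex domains, and Zhang, Tang and Li for Lipschitz domains. We give a one-page proof for Lipschitz domains, including the equality cases. After the divergence theorem, the geometric part needs only the arithmetic--geometric mean inequality and the volume of a cone. The proof also yields a quadratic stability estimate.
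\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain, that is, a bounded connected open set which near each boundary point is the region on one side of a Lipschitz graph. Every bounded convex domain is of this kind. Let $\nu$ be the outer unit normal, $\omega_N$ the volume of the unit ball, and $\Omega^*$ the ball centered at the origin with $|\Omega^*|=|\Omega|$. The Steklov problem
\[
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega
\]
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$. (In \cite{HPS}, $\sigma_k$ is called $p_{k+1}$.) The boundary moments of inertia are
\[
I_k=\int_{\partial\Omega}x_k^2\,ds,\qquad k=1,\dots,N.
\]

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain. Then
\begin{enumerate}
\item[\rm(a)] $I_1\cdots I_N\ge|\Omega|^{N+1}/\omega_N$, with equality if and only if $\Omega=\Omega^*$;
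\item[\rm(b)] $\sigma_1\cdots\sigma_N\le\omega_N/|\Omega|$, with equality if and only if $\Omega$ is a ball.
\end{enumerate}
\end{theorem}

The centered ball of radius $R$ has $I_k=\omega_NR^{N+1}$. Its Steklov eigenfunctions are the homogeneous harmonic polynomials, those of degree $m$ having eigenvalue $m/R$, so $\sigma_1=\dots=\sigma_N=1/R$. Thus the right-hand sides in (a) and (b) are the values for $\Omega^*$. This settles the two ``if'' statements.

\paragraph{Previous results.}
For simply connected planar domains, (b) goes back to Hersch, Payne and Schiffer \cite{HePaSc}. Betta, Brock, Mercaldo and Posteraro \cite{BBMP} showed that $\Omega^*$ minimizes $\sum I_k$, and Brock \cite{Br} deduced that it minimizes $\sum_{k=1}^N1/\sigma_k$. Brasco, De Philippis and Ruffini \cite{BDR} made these two results quantitative by applying the divergence theorem to a radial vector field. The product inequalities are stronger than the inequalities for sums, and we know of two proofs of them in general dimension.

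Henrot, Philippin and Safoui \cite{HPS} obtained Theorem~\ref{main} for convex domains. They use a Steiner-type expansion for the moments of parallel bodies, Knothe's extension of the Brunn--Minkowski inequality, and a separate inequality for the product of the volume moments.

Zhang, Tang and Li \cite{ZTL} recently removed the convexity assumption, answering a question of Henrot. Theirs is the simplest proof known to us. They apply the divergence theorem to $V(x)=|Bx|\,Bx$, with $B$ positive definite, and must then bound $\int_\Omega\dv V$ from below. This is the main work in their proof, and it has three stages:
\begin{enumerate}
\item[(i)] a bathtub lemma for general homogeneous functions reduces the problem to estimating the volume of $\{\dv V<1\}$, which in general is not an ellipsoid;
\item[(ii)] this volume is written in polar coordinates and bounded by a multiple of the spherical integral $\int_{S^{N-1}}(\theta\cdot B\theta)^{-N/(N+1)}\,d\theta$;
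\item[(iii)] a second lemma estimates that integral, by computing a Gaussian integral in two ways and applying Jensen's inequality.
\end{enumerate}
Their equality statement uses the equality cases of both lemmas.

\paragraph{What is new.}
We use the vector field of \cite{ZTL}, and we pass from (a) to (b) with linear trial functions as in \cite{HPS}. The new observation is that, when $\det B=1$, completing a square gives the pointwise bound
\[
\dv V\ \ge\ (N-1)\,|Bx|+2\,|B^{3/2}x| .
\]
Each of the two norms on the right is the Euclidean norm composed with a volume-preserving linear map, and the two can be integrated separately. So the set $\{\dv V<1\}$ never has to be measured, and stages (ii) and (iii) disappear. We also state the key estimate in a form that is linear in $|\Omega|$. No comparison set of equal volume is then needed, and all that remains of (i) is the trivial inequality $\int_\Omega h\le\int_{\R^N}h_+$, where $h_+=\max(h,0)$.

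Section~\ref{proof} contains the whole proof. It uses no isoperimetric or rearrangement theorem. Section~\ref{extra}, which is not needed for Theorem~\ref{main}, derives a stability estimate for (b) that appears to be new.

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lemma}
If $b_1,\dots,b_N>0$ and $b_1\cdots b_N=1$, then
\[
\sum_{k=1}^N b_k^2I_k\ \ge\ (N+1)|\Omega|-\omega_N .
\]
If equality holds, then $\Omega$ is the unit ball centered at the origin.
\end{lemma}

\begin{proof}
Put
\[
f=\Big(\sum b_k^2x_k^2\Big)^{1/2},\qquad
g=\Big(\sum b_k^3x_k^2\Big)^{1/2},\qquad
V=f\,(b_1x_1,\dots,b_Nx_N).
\]
Then $|V|=f^2$. The field $V$ is $C^1$ on $\R^N$, being smooth off the origin and positively homogeneous of degree two. We have $\sum b_k\ge N$ by the arithmetic--geometric mean inequality, and $g^2\ge 2fg-f^2$. Hence, for $x\neq0$,
\begin{equation}\label{div}
\dv V=\Big(\sum b_k\Big)f+\frac{g^2}{f}\ \ge\ (N-1)f+2g .
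\end{equation}
The substitution $y_k=b_kx_k$ preserves volume, so
\begin{equation}\label{cone}
\int_\Omega(1-f)\,dx\ \le\ \int_{\R^N}(1-f)_+\,dx=\int_{|y|<1}(1-|y|)\,dy=\frac{\omega_N}{N+1},
\end{equation}
the volume of a cone of height one over the unit ball. The same holds for $g$, with $y_k=b_k^{3/2}x_k$. By the divergence theorem, \eqref{div} and \eqref{cone},
\begin{equation}\label{chain}
\sum b_k^2I_k=\int_{\partial\Omega}|V|\,ds\ \ge\ \int_\Omega\dv V\,dx\ \ge\ (N+1)\Big(|\Omega|-\frac{\omega_N}{N+1}\Big).
\end{equation}

Equality forces $\sum b_k=N$, so every $b_k$ is $1$ and $f=|x|$. It also forces equality in \eqref{cone}, so $\Omega$ and $\{|x|<1\}$ differ by a null set. These two open sets then have the same closure. Each is the interior of its closure, so they coincide.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Each $I_k$ is positive, because $\int_{\partial\Omega}x_k\nu_k\,ds=|\Omega|>0$. Replacing $\Omega$ by $t\Omega$ multiplies both sides of (a) by $t^{N(N+1)}$, and multiplies $I_k/|\Omega|$ by $t$. We may therefore assume that $I_1\cdots I_N=|\Omega|^N$, and then (a) says that $|\Omega|\le\omega_N$. The Lemma with $b_k^2=|\Omega|/I_k$ gives
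\[
N|\Omega|\ \ge\ (N+1)|\Omega|-\omega_N .
\]
Thus $|\Omega|\le\omega_N$, with equality only for the centered unit ball.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Translate and rotate $\Omega$ so that $1,x_1,\dots,x_N$ are orthogonal in $L^2(\partial\Omega)$ and $I_1\ge\dots\ge I_N$; that is, use the center of mass and the principal axes of $\partial\Omega$. The min--max principle \cite[Theorem~7.1.9]{LMP} states that
\[
\sigma_k=\min_{\substack{U\subset H^1(\Omega)\\ \dim U=k+1}}\ \max_{0\ne u\in U}\
\frac{\int_\Omega|\nabla u|^2\,dx}{\int_{\partial\Omega}u^2\,ds}.
\]
Take $U=\operatorname{span}(1,x_1,\dots,x_k)$, where $1\le k\le N$. For $u=c_0+\sum_{j=1}^k c_jx_j$, the numerator is $|\Omega|\sum_{j=1}^kc_j^2$ and the denominator is at least $I_k\sum_{j=1}^kc_j^2$. So $\sigma_k\le|\Omega|/I_k$, and (a) gives
\begin{equation}\label{ritz}
\sigma_1\cdots\sigma_N\ \le\ \frac{|\Omega|^N}{I_1\cdots I_N}\ \le\ \frac{\omega_N}{|\Omega|}.
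\end{equation}
Equality in (b) forces equality in (a), so $\Omega$ is then a ball.
\end{proof}

\section{Two by-products}\label{extra}

\paragraph{Volume moments.}
The auxiliary theorem of \cite{HPS} says that $\Omega^*$ minimizes $J_1\cdots J_N$, where $J_k=\int_\Omega x_k^2\,dx$. We did not need it, but it follows from the argument of \eqref{cone}. Dilate $\Omega$ so that the numbers $b_k^2=|\Omega|/((N+2)J_k)$ have product one. Then
\[
\frac{2|\Omega|}{N+2}=\int_\Omega(1-f^2)\,dx\le\int_{\R^N}(1-f^2)_+\,dx=\frac{2\omega_N}{N+2}.
\]
So $\Omega^*$ has radius $R\le1$, and $\prod J_k(\Omega^*)=\big(R^2|\Omega|/(N+2)\big)^N\le\prod J_k(\Omega)$.

\paragraph{Stability.}
The Fraenkel asymmetry $\mathcal A(\Omega)\in[0,2]$ is the infimum of $|\Omega\triangle D|/|\Omega|$ over all balls $D$ with $|D|=|\Omega|$.

\begin{theorem}
Every bounded Lipschitz domain $\Omega\subset\R^N$ satisfies
\[
\sigma_1\cdots\sigma_N\ \le\ \frac{\omega_N}{|\Omega|}\Big(1-\frac{\mathcal A(\Omega)^2}{144N^2}\Big).
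\]
\end{theorem}

Since $\sigma_1^N\le\sigma_1\cdots\sigma_N$, this contains the quadratic stability estimate of \cite{BDR} for $\sigma_1$, up to the value of the constant.

\begin{proof}
The statement is invariant under rigid motions and dilations. Place $\Omega$ as in the proof of (b), then dilate it and choose $b_k$ as in the proof of (a). Write $|\Omega|=(1-\delta)\omega_N$, with $\delta\ge0$. By \eqref{ritz} we have $\sigma_1\cdots\sigma_N\le1=(1-\delta)\omega_N/|\Omega|$, so it suffices to show that $\mathcal A(\Omega)\le12N\sqrt\delta$. This is trivial if $\delta>1/6$, and it follows from (a) if $\delta=0$. Assume $0<\delta\le1/6$.

Let $\tau=\sum b_k-N\ge0$. In deriving \eqref{chain}, keep the term $\tau f$ discarded in \eqref{div} and the integral over $\R^N\setminus\Omega$ added in \eqref{cone}. This gives
\begin{equation}\label{rem}
\tau\int_\Omega f\,dx+(N-1)\int_{\R^N\setminus\Omega}(1-f)_+\,dx\ \le\ \delta\,\omega_N .
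\end{equation}
By \eqref{cone}, $\int_\Omega f\,dx\ge(\frac56-\frac13)\omega_N=\frac12\omega_N$, so $\tau\le2\delta$. Since $\sum\sqrt{b_k}\ge N$, we have $\sum(\sqrt{b_k}-1)^2\le\tau$. Therefore $f(x)\le(1+\sqrt{2\delta})^2|x|$.

Write $D_r=\{|x|<r\}$, and take
\[
r=(1-\sqrt\delta)(1+\sqrt{2\delta})^{-2}\ \ge\ 1-4\sqrt\delta .
\]
On $D_r$ we have $1-f\ge\sqrt\delta$, so \eqref{rem} gives $|D_r\setminus\Omega|\le\sqrt\delta\,\omega_N$. As $\Omega^*\subset D_1$ and $\omega_N\le\frac65|\Omega|$,
\[
|\Omega^*\setminus\Omega|\ \le\ (1-r^N+\sqrt\delta)\,\omega_N\ \le\ (4N+1)\sqrt\delta\,\omega_N\ \le\ 6N\sqrt\delta\,|\Omega| .
\]
Hence $\mathcal A(\Omega)\le2|\Omega^*\setminus\Omega|/|\Omega|\le12N\sqrt\delta$.
\end{proof}

\end{document}
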